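\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{note}[theorem]{Note}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fd}{\mathfrak d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Nonnegative curvature in diffusion-orthogonal polynomials]{On the phenomenon of nonnegative curvature in the diffusion-orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

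\begin{abstract}
We study bounded systems of diffusion-orthogonal polynomials in any dimension, for any weights and with no assumption on the degree of the boundary. We prove that the domain of every such system carries an admissible metric of nonnegative sectional curvature, whose operator commutes with the operators of all other admissible metrics. Its spectrum and geodesics are described by a lattice and a finite reflection group, as for a Casimir operator, although no group action is given. We also show that the existence of an elliptic solution follows from the existence of a non-degenerate one.

The proof is algebraic and complex analytic. It takes place on the cotangent bundle of the variety $uv=Q(x)$, where $Q$ is the equation of the boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bakry, Orevkov and Zani [1] asked for which domains $\Omega\subset\R^d$ there is an elliptic operator $L=\frac1\rho\partial_i g^{ij}\rho\,\partial_j$ with an orthogonal basis of polynomial eigenfunctions, ordered by a (possibly weighted) degree. For bounded $\Omega$ this reduces to a linear algebraic condition on the cometric $g^{ij}$, and the cometrics satisfying it are called admissible. The problem is solved for $d=2$ in [1], [4], and for a special class of boundaries with $d=3$ in [5].

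The planar list shows regularities which were observed case by case. The models are related to Lie groups and reflection groups. For boundaries of maximal degree the curvature is constant and never negative. Ellipticity is not used in the classification, but it holds whenever the domain determines the metric, and [1, \S2.2] asks for an explanation of this. Soukhanov [2] (see also [3]) proved that for maximal degree the metric is a direct sum of Einstein metrics. He left the sign of the curvature open, and asked in what generality it is nonnegative [2, Question 5.7].

\begin{thm}
Let a bounded domain $\Omega\subset\R^d$ carry a non-degenerate admissible cometric, of any signature. Then it carries a positive definite admissible cometric of nonnegative sectional curvature, whose operator commutes with the operators of all admissible cometrics. The eigenvalues of this operator have the form $-|m|^2-2\la\delta,m\ra$, where $m$ lies in a lattice on which a finite reflection group acts.
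\end{thm}

One cannot ask for all admissible metrics to be nonnegatively curved: on the unit disc the cometric $(1-|x|^2)\delta^{ij}$ is admissible and has negative curvature. We do not classify the domains, and we do not claim that they are quotients of Lie groups.

Our model for the reflection group is Knop's little Weyl group of a $G$-variety [6]; the difficulty here is that there is no $G$. The curves of section 3 are relatives of the extremal ellipses of Burns, Levenberg and Ma'u [7]. The passage from plurisubharmonicity to curvature is the argument of Lempert and Sz\H oke [8], and extremal functions built from eigenfunctions appear in Zelditch's work [11].

In section 2 we give the precise statement and describe the phase space. In section 3 we find a circle action on it, with an algebraic Hamiltonian. In section 4 we use the Galois conjugates of this Hamiltonian to produce a torus and a reflection group. The quadratic invariant of this group is the desired cometric; sections 5 and 6 treat its spectrum and its curvature. Section 7 contains consequences and questions, and two lemmas are proved in the appendix.

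\section{Reformulation of the statement}

Fix positive integer weights $w_1,\dots,w_d$ with greatest common divisor $1$. (Real weights can be replaced by integer ones without changing the definition below.) We write $\deg$ for the weighted degree and $P_n$ for the polynomials of degree $\le n$.

Let $\Omega$ be a bounded connected open set, equal to the interior of its closure, with boundary contained in an algebraic hypersurface. Let $Q=Q_1\cdots Q_s$ be the reduced equation of $\partial\Omega$. Each $Q_j$ is real and vanishes on a $(d-1)$-dimensional piece of $\partial\Omega$, so it is irreducible over $\C$.

\begin{definition}
A real symmetric polynomial matrix $g=(g^{ij})$ is \emph{admissible} if $\deg g^{ij}\le w_i+w_j$ and $g^{ij}\partial_jQ=Q\,\ell^i$ for some polynomials $\ell^i$. Then $\deg\ell^i\le w_i$.
\end{definition}

For $\alpha\in\R^s$ put $\rho=\prod|Q_j|^{\alpha_j}$ and $L_{g,\alpha}=\frac1\rho\partial_ig^{ij}\rho\,\partial_j$. This operator preserves every $P_n$. For integers $\alpha_j\ge0$ it is symmetric on polynomials in $L^2(\Omega,\rho)$, by Stokes' formula. The bounded domains solving the problem of [1] are exactly those with an admissible cometric positive definite on $\Omega$; see [1, Theorem 2.21] and [4, Propositions 2.1, 2.9].

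\begin{theorem}\label{main}
Suppose that some admissible cometric is non-degenerate at every point of $\Omega$. Then there are an admissible cometric $c$, a Euclidean lattice $\Lambda$ and a finite group $W\subset\operatorname{Aut}\Lambda$ generated by orthogonal reflections, with the following properties.
\begin{enumerate}
\item[(a)] $c$ is positive definite on $\Omega$ and has nonnegative sectional curvature.
\item[(b)] $L_{c,\alpha}$ commutes with $L_{g,\alpha}$ for every admissible $g$ and every $\alpha$.
\item[(c)] The eigenvalues of $-L_{c,\alpha}$ on polynomials are $|m|^2+2\la\delta,m\ra$, where $m$ runs over a subsemigroup of $\Lambda$ and $\delta$ is an affine function of $\alpha$.
\item[(d)] There is a map $\tau:T^*\Omega\to\Lambda_\R/W$ with $|\tau|^2=c(\xi,\xi)$. The $W$-invariant polynomials of $\tau$ are polynomials in $(x,\xi)$ and Poisson commute with all admissible cometrics. Along a geodesic of $c$, every polynomial is an exponential polynomial with frequencies $\la m,\tau\ra$, $m\in\Lambda$.
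\end{enumerate}
\end{theorem}

Unless stated otherwise, $g$ is the given non-degenerate cometric. The letter $M$ denotes positive constants. Since $dQ=Q\,g^{-1}\ell$ on $\Omega$, the polynomial $Q$ has no zeros there, and we take $Q>0$ on $\Omega$. We place the origin at a maximum point of $Q|_\Omega$.

\begin{lemma}\label{max}
The Hessian of $\log Q$ at $0$ is negative definite.
\end{lemma}

\begin{proof}
We have $\ell(0)=0$, and the Jacobian of $\ell$ at $0$ is $g(0)$ times the Hessian. The polynomial $\ell^i$ is a linear form in the variables of weight $w_i$ plus a polynomial in the variables of smaller weight, so the Jacobian is block triangular.

Suppose it is singular, and let $k$ be the largest weight with a singular diagonal block. Set the variables of weight $<k$ to zero, let those of weight $k$ run along a line in the kernel of the block, and solve $\ell=0$ for the others. We get an unbounded polynomial curve of zeros of $\ell$ through $0$. Near $0$ it consists of critical points of $Q$, so $Q$ is constant on the whole curve. Hence the curve never leaves $\Omega$, which is impossible.
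\end{proof}

Let $X=\{(x,u,v):uv=Q(x),\ (u,v)\ne(0,0)\}$, a smooth complex variety, and let $\cT=T^*X$. In the charts $u\neq0$ and $v\ne0$ the Liouville form is
\[
\lambda=p\,dx+a\,d\log u=p'dx-a\,d\log v,\qquad p'=p+a\,d\log Q .
\]
Let $R$ be the ring of regular functions on $\cT$, let $K$ be its field of fractions, and let $\cE$ be the Euler field of the fibres. We write $D_f=\{f,\cdot\}$, with $\{p_i,x_j\}=\delta_{ij}$ and $\{a,u\}=u$. Derivations extend uniquely to the algebraic closure $\bar K$, and the Galois group respects the bracket.

We call a point of $\cT$ \emph{real} if $x$ is real, $v=\bar u$ and the covector is purely imaginary. For $u\neq0$ this means that $a$ is real and $p=i\xi-\frac a2d\log Q$ with real $\xi$. Complex conjugation on $\cT$ is the involution fixing these points. If $f$ is real on real points, then $iD_f$ is tangent to them.

Any admissible cometric $g$ gives a real element of $R$:
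\[
H_g=-g(p,p')=-g(p,p)-a\,\ell(p)=-g(p',p')+a\,\ell(p').
\]
At real points it equals $g(\xi,\xi)+\frac{a^2}4g(d\log Q,d\log Q)$.

\section{The circle action}

\begin{theorem}\label{circle}
There is $\sigma\in\bar K$, homogeneous of degree $1$ and commuting with $a$, with the following properties.
\begin{enumerate}
\item[(i)] Every $f\in R$ is a finite sum of eigenvectors of $D_\sigma$ with integer eigenvalues. For a polynomial $f(x)$ of degree $n$ these eigenvalues lie in $[-n,n]$, and $n$ occurs.
\item[(ii)] $\{\sigma,H_g\}=0$ for every admissible $g$.
\item[(iii)] A branch of $\sigma$ is analytic and real on the real points near $\{x=\xi=0,\ \frac12\le a\le2\}$, and is comparable there with $|x|^2+|\xi|^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider Laurent polynomials $x_i(z)=\sum_{|k|\le w_i}x_{i,k}z^k$ with small coefficients, and put $y_i^\pm=x_{i,\pm w_i}$. Near $|z|=1$ expand
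\[
\log Q(x(z))=\sum S_kz^k,\qquad(\partial_i\log Q)(x(z))=\sum\omega_{i,k}z^k .
\]
Then $\omega_{i,k}=\partial S_0/\partial x_{i,-k}$. By lemma \ref{max}, the quadratic part of $S_0$ is negative definite on real curves, those with $x_{i,-k}=\bar x_{i,k}$. Hence the equations
\[
\omega_{i,k}=0\qquad(|k|<w_i)
\]
determine the inner coefficients as holomorphic functions of $y^\pm$. Now $S_0$ is a function of $y^\pm$. For $y^-=\bar y^+$ its quadratic part is a negative definite Hermitian form, which pairs only variables of equal weight.

Take two more parameters $a,u_\infty\ne0$ and put
\begin{align*}
p_i(z)&=-a\sum_{k\le-w_i}\omega_{i,k}z^k,&u(z)&=u_\infty\exp\sum_{k<0}S_kz^k,\\
p'_i(z)&=a\sum_{k\ge w_i}\omega_{i,k}z^k,&v(z)&=u_\infty^{-1}\exp\sum_{k\ge0}S_kz^k .
\end{align*}
The first line is holomorphic on $|z|\ge1$, including $\infty$, and the second on $|z|\le1$. They glue to a holomorphic curve $\varphi_\vartheta:\C^*\to\cT$ depending on $\vartheta=(y^+,y^-,u_\infty,a)$. Every $f\in R$ restricts to a Laurent polynomial on it, of degree bounded independently of $\vartheta$.

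Pull back $\lambda$ by $\vartheta\mapsto\varphi_\vartheta(z)$. The result is bounded as $z\to\infty$ (use the first chart) and as $z\to0$ (use the second). So it does not depend on $z$, and equals its value at infinity,
\[
\sum\eta_i\,dy_i^++a\,d\log u_\infty,\qquad\eta_i=-a\,\partial S_0/\partial y_i^+ .
\]
Since $(y^+,\eta,u_\infty,a)$ are local coordinates, the map $\vartheta\mapsto\varphi_\vartheta(z)$ is a local symplectomorphism for every $z$. We identify $\vartheta$ with $\varphi_\vartheta(1)$. Rotation of $z$ acts on $y_i^\pm$ with weight $\pm w_i$ and preserves $\lambda$. Its Hamiltonian is
\[
\sigma=\sum w_i\eta_iy_i^+ .
\]

This gives (i); the eigenvalue $n$ occurs because $y^+$ is arbitrary. The two polynomial formulas for $H_g$ show that $H_g\circ\varphi_\vartheta$ is bounded at $\infty$ and at $0$. So it is constant, which is (ii). The parameters with $y^-=\bar y^+$, $a\in\R$, $|u_\infty|^2=e^{S_0}$ correspond to real points, and (iii) follows from the form of the quadratic part of $S_0$.

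Finally, $\omega_{i,k}$ and $p_i(1)$ are sums of residues of rational functions, and $u(1)=u_\infty\prod(1-z_j)$, where $z_j$ are the zeros of $Q(x(z))$ in the unit disc. All these are algebraic functions of the coefficients of $x(z)$. Hence $\sigma$ is algebraic over $K$.
\end{proof}

We fix a small $\varepsilon_0$ and denote by $\cN$ the set of real points near $x=\xi=0$ with $\sigma<\varepsilon_0$ and $\frac12<a<2$. The level sets of $(\sigma,a)$ in $\cN$ are compact. Put
\[
F=\{f\in K:D_\sigma f=D_af=0\},\qquad B=R\cap F .
\]
These are Poisson algebras, stable under $\cE$ and conjugation, and $B$ contains $a$ and all $H_g$.

\begin{lemma}\label{div}
Let $\Pi$ be a component of the divisor of an element of $F$. Then $\Pi+\bar\Pi$ is the divisor of a real function $\Phi\in B$. In particular $F$ is the field of fractions of $B$.
\end{lemma}

\begin{proof}
The chart $u\ne0$ is factorial. Its complement is the union of the divisors $\Pi_j=\{u=Q_j=0\}$, and $\Pi_j+\bar\Pi_j=\operatorname{div}Q_j$. Hence $\Pi+\bar\Pi=\operatorname{div}\Phi$ for some $\Phi\in R$. The units of $R$ are constants. So $\Phi$ can be taken real, and it is an eigenvector of $D_a$. Being real, it has eigenvalue $0$.

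The map $(\vartheta,z)\mapsto\varphi_\vartheta(z)$ is a submersion, and elements of $F$ pull back to functions of $\vartheta$ alone. So a generic curve $\varphi_\vartheta$ misses $\Pi+\bar\Pi$, and $\Phi\circ\varphi_\vartheta$ is a monomial in $z$. It is real on $|z|=1$ for real $\vartheta$, hence constant.
\end{proof}

\section{The torus and the reflection group}

Let $\sigma_1,\dots,\sigma_N$ be the Galois conjugates of $\sigma$. They need not Poisson commute. The Galois group permutes the derivations $D_{\sigma_i}$, so the common kernel of $D_a$ and all $D_{\sigma_i}$ in $\bar K$ is the algebraic closure $\bar F$ of $F$.

Put $\pi_k(t)=\prod_{|j|\le k}(t-j)$, and let $V_k\subset\bar K$ be the $\bar F$-span of the functions $f\in R$ with $\pi_k(D_\sigma)f=\pi_k(D_a)f=0$. The union of the $V_k$ is the ring $\cR=\bar F\cdot R$.

\begin{lemma}\label{finite}
$V_k$ is finite-dimensional over $\bar F$.
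\end{lemma}

\begin{proof}
We use Gabber's theorem [9]: if $U$ is a filtered $\mathbb Q$-algebra with $\operatorname{gr}U$ commutative and Noetherian, and $I$ is a left ideal, then the radical of $\operatorname{gr}I$ is closed under the Poisson bracket.

Let $K'=K(\sigma_1,\dots,\sigma_N)$, and let $\mathcal L$ be the $K'$-span of the Lie algebra generated by $D_a$ and the $D_{\sigma_i}$. Let $U$ be the algebra of differential operators generated by $K'$ and $\mathcal L$, so that $\operatorname{gr}U=\operatorname{Sym}_{K'}\mathcal L$. Let $I$ be generated by $\pi_k(D_a)$ and the $\pi_k(D_{\sigma_i})$. The radical of $\operatorname{gr}I$ contains $D_a$ and the $D_{\sigma_i}$, hence all of $\mathcal L$. So $U/I$ has finite dimension over $K'$. By the usual Wronskian argument, the solutions of $If=0$ in $\bar K$ form a finite-dimensional space over the field of constants $\bar F$. By Galois conjugation this space contains $V_k$.
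\end{proof}

Choose a transcendence basis $b_1,b_2,\dots$ of $F$ consisting of real elements of $B$. Let $\fd$ be the $\bar F$-span of the $D_{b_j}$. It is a Lie algebra, it contains $D_\beta$ for all $\beta\in\bar F$, it preserves every $V_k$, and it kills $a$ and all $\sigma_i$. Let $\fk\subset\fd$ be the ideal of derivations vanishing on $F$.

\begin{theorem}\label{torus}
There are a lattice $\Lambda$, a grading $\cR=\bigoplus_{m\in\Lambda}\cR_m$ with $\bar F\subset\cR_0$, and $\tau\in\Lambda\otimes\bar F$, with the following properties. For $n\in\Lambda^\vee$ the derivation $E_n=D_{\la n,\tau\ra}$ acts on $\cR_m$ as the number $\la n,m\ra$, and the $E_n$ span $\fk$. The coordinates of $\tau$ are algebraically independent, homogeneous of degree $1$, and real at generic points of $\cN$.
\end{theorem}

\begin{proof}
\emph{The grading.} Let $Y=\sum\beta_jD_{b_j}$ and $Y'=\sum\beta'_kD_{b_k}$ lie in $\fk$. Then $[Y,Y']=\sum\beta_j\beta'_kD_{\{b_j,b_k\}}$. We have $\sum_j\beta_j\{b_j,b_k\}=0=\sum_k\beta_k'\{b_j,b_k\}$. Differentiating the identity $\sum\beta_j\beta'_k\{b_j,b_k\}=0$ therefore gives $\sum\beta_j\beta'_k\,d\{b_j,b_k\}=0$. So $\fk$ is commutative.

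It acts $\bar F$-linearly on each $V_k$. Let $\cR_m$ be its joint generalized eigenspaces in $\cR$. They form a grading. The group $\Lambda$ generated by the occurring $m$ is torsion free, and it is finitely generated because the field $K$ is. Define $E_n$ to be multiplication by $\la n,m\ra$ on $\cR_m$.

\emph{The $E_n$ are Hamiltonian.} Let $D\in\fd$ or $D=\cE$. Then $[D,\cdot]$ is a derivation of the commutative algebra generated by $\fk$ in $\operatorname{End}_{\bar F}V_k$. A derivation of a commutative algebra kills idempotents, so $D$ preserves every $\cR_m$. It follows that the map
\[
\{\cdot,\cdot\}:\cR_m\times\cR_{m'}\to\cR/\cR_{m+m'}
\]
is $\bar F$-bilinear and $\fk$-equivariant. Comparing generalized eigenvalues, we see that it is zero. Thus $E_n$ preserves the bracket and commutes with $\cE$. So it preserves $\lambda$, and it has the Hamiltonian $\la n,\tau\ra:=\lambda(E_n)$, homogeneous of degree $1$.

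Suppose that a fraction $f$ of elements of $\cR$ is killed by $\fk$. Its ideal of denominators is $\fk$-stable, so it contains a joint eigenvector. Hence $f$ is a ratio of two elements of the same $\cR_m$, and $E_nf=0$. Applying this to the minimal polynomial of $\sigma_i$, we get $E_n\sigma_i=0$. Also $E_na=0$. Therefore $\la n,\tau\ra\in\bar F$ and $E_n\in\fk$. The $E_n$ for a basis of $\Lambda^\vee$ are independent over $\bar F$, so the coordinates of $\tau$ are algebraically independent.

\emph{They span $\fk$, and $\tau$ is real.} The space $\fk$ has a basis of derivations $Y=\sum\beta_jD_{b_j}$ with real $\beta_j\in F$. The real field $iY$ preserves $\sigma$, $a$ and its own coefficients. So its trajectory through a generic point $\zeta\in\cN$ is complete and stays in a compact set. Along it $f\in\cR$ equals the exponential polynomial $(e^{itY}f)(\zeta)$, which must be bounded. Hence $Y$ has no nilpotent part and its eigenvalues are real at $\zeta$. So $Y$ is a combination of the $E_n$ with coefficients real at $\zeta$. Consequently the $E_n$ span $\fk$ and are real combinations of the $D_{b_j}$ at $\zeta$. Since $\lambda(D_b)=\cE b$, the vector $\tau$ is real there.
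\end{proof}

For $f=\sum f_m\in\cR$, the $m$ with $f_m\neq0$ are called the \emph{weights} of $f$. For an algebraic function $q(\tau)$, the derivation $D_q$ acts on $\cR_m$ as multiplication by the directional derivative $\partial_mq$.

The Galois group of $\bar K/K$ preserves $\cR$ and $\fk$. So it acts on $\Lambda$, compatibly with its action on $\tau$, through the finite group $W=\operatorname{Gal}(K(\tau)/K)$. Thus $\C(\tau)\cap K=\C(\tau)^W\subset F$, and the set of weights of any $f\in R$ is $W$-stable. We fix a $W$-invariant inner product on $\Lambda_\R$ and use it to identify $\Lambda_\R$ with its dual.

A generic vector $e\in\Lambda_\R$ orders $\Lambda$ by the values $\la e,m\ra$. Then every nonzero $f\in\cR$ has a \emph{leading weight} $m(f)$ and a \emph{leading term} $f_{m(f)}$, and both extend to fractions.

\begin{note}\label{span}
The leading weights of polynomials in $x,u,v$, for varying $e$, span $\Lambda_\R$. Otherwise some $E_n\ne0$ kills $x,u,v$. Its Hamiltonian is then constant on the fibres of $\cT$ and homogeneous of degree $1$, hence zero.
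\end{note}

\begin{lemma}\label{central}
In lemma \ref{div}, suppose that the element of $F$ lies in $\C(\tau)^W$. Then $\Phi$ is a polynomial in $\tau$.
\end{lemma}

\begin{proof}
For $b\in B$ the field $D_b$ kills $\C(\tau)$, so it is tangent to $\Pi$ and $\bar\Pi$. Hence $b\mapsto\{\Phi,b\}/\Phi$ is a derivation of $B$. It lowers the degree along the fibres, so it is locally nilpotent. Therefore $b$ is a polynomial in time along the trajectories of $iD_\Phi$. In $\cN$ these trajectories are complete and bounded, since they preserve $\sigma$ and $a$. So $\{\Phi,B\}=0$. By theorem \ref{torus}, $\Phi$ is an algebraic function of $\tau$.

Let $f$ be a polynomial in $x,u,v$ with leading weight $m$. The component of $D_f^{\,j}\Phi$ of weight $jm$ is $(-f_m)^j\partial_m^j\Phi$. But $D_f^{\,j}\Phi=0$ for large $j$, because $\Phi$ is polynomial on the fibres. So $\partial_m^j\Phi=0$, and by note \ref{span} $\Phi$ is a polynomial.
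\end{proof}

\begin{theorem}\label{integral}
Every $W$-invariant polynomial in $\tau$ belongs to $B$, and $W$ is generated by reflections.
\end{theorem}

\begin{proof}
Take $\Pi$ and $\Phi$ as in lemma \ref{central}, and extend the valuation $\nu=\operatorname{ord}_\Pi$ to $\bar K$. Let $\nabla$ denote the gradient with respect to $\tau$. We call an element or a vector \emph{integral} if its valuation is nonnegative.

Let $s\in\C(\tau)^W$ and $\nu(s)=0$. The field $D_s$ is regular at the generic point of $\Pi$ and kills $\Phi$. So $\nu(D_sf)\ge\nu(f)$ on $K$, and in characteristic zero this inequality passes to finite extensions. Applying it to $f\in\cR_m$, we see that $\nabla s$ is integral.

The restriction of $\nu$ to $\C(\tau)^W$ is nontrivial, hence divisorial. So there are $\operatorname{rk}\Lambda-1$ such elements $s_j$ with algebraically independent residues. Together with a uniformizer, they are \'etale coordinates at the generic point of the corresponding divisor of $\C(\tau)$. Expressing $d\log q$ through $d\log\Phi$ and the $ds_j$, we get for every nonzero $q\in\C(\tau)$
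\begin{equation}\label{grad}
\nabla\log q=\kappa_q\nabla\log\Phi+(\text{integral vector}),\qquad\nu\Big(\kappa_q-\frac{\nu(q)}{\nu(\Phi)}\Big)>0 .
\end{equation}

The vector $\nabla\log\Phi$ is not integral. Otherwise, by \eqref{grad}, no partial derivative would lower $\nu$. But $\nu(\Phi)>0$, and some iterated derivative of the polynomial $\Phi$ is a nonzero constant.

Suppose that a linear form $q$ in $\tau$ has $\nu(q)<0$. Then $\nabla\log q$ is integral and $\kappa_q$ is a unit, so $\nabla\log\Phi$ is integral, a contradiction. Thus $\tau$ is integral along every such $\Pi$. So invariant polynomials have no poles on the smooth variety $\cT$, which proves the first claim.

The vector $\tau$ is algebraic over $\C(x,p,a)$, and affine space is simply connected. By purity of the branch locus, $W$ is generated by inertia elements $w\ne1$ of divisors $\Pi$. For such $w$ we have $\nu(w\tau-\tau)>0$, so some invariant polynomial vanishes on $\Pi$ and \eqref{grad} applies. Let $Z\subset\Lambda_\C$ be the centre of $\nu$; it is fixed pointwise by $w$. If polynomials $q_1,q_2$ vanish on $Z$, then \eqref{grad} multiplied by $q_j$ shows that $\nabla q_1$ and $\nabla q_2$ are proportional on $Z$. Hence $Z$ is a hypersurface, and $w$ is a reflection.
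\end{proof}

\section{The cometric $c$ and its spectrum}

Put $C=|\tau|^2\in B$. It is real and homogeneous of degree $2$. In the first chart it has the form $-c(p,p)-a\,\ell'(p)+a^2h(x)$ with polynomial coefficients. This defines the cometric $c$. For polynomials $f,f'$ in $x$ we have
\begin{equation}\label{gamma}
c(df,df')=-\tfrac12\{f,\{f',C\}\},\qquad g(df,df')=-\tfrac12\{f,\{f',H_g\}\}.
\end{equation}

\begin{lemma}
The cometric $c$ is admissible.
\end{lemma}

\begin{proof}
Substitute $p=p'-a\,d\log Q$. Since $C$ is regular in the second chart, the coefficient of $ap'$ shows that $c(d\log Q,\cdot)$ is polynomial. Since $D_\sigma C=0$, formula \eqref{gamma} and theorem \ref{circle}(i) give $\deg c^{ij}\le w_i+w_j$.
\end{proof}

The next two lemmas are proved in the appendix.

\begin{lemma}\label{real}
The vector $\tau$ is real at all real points with $x\in\Omega$. Along the trajectory of $iD_{C/2}$ through such a point, a polynomial $f(x)$ is an exponential polynomial with frequencies $\la m,\tau\ra$, where $m$ runs over the weights of $f$. The resulting entire curve $x(t)$ depends analytically on the initial point, and $x(t)\in\bar\Omega$ for all real $t$.
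\end{lemma}

\begin{lemma}\label{origin}
The form $c(0)$ is positive definite.
\end{lemma}

Restricting lemma \ref{real} to $a=0$, we get $c\ge0$ on $\Omega$. Together with theorems \ref{torus} and \ref{integral} it also gives part (d) of theorem \ref{main}, once we know that $c$ is a metric. The next lemma gives parts (b) and (c).

\begin{lemma}\label{triangular}
Fix a generic $e$. There is $\delta$, affine in $\alpha$, such that for every polynomial $f$ with leading weight $m$
\[
L_{c,\alpha}f=-\big(|m|^2+2\la\delta,m\ra\big)f+(\text{terms of lower weight}).
\]
Moreover, $L_{c,\alpha}$ commutes with $L_{g,\alpha}$ for every admissible $g$.
\end{lemma}

\begin{proof}
Let $f,f'$ have leading weights $m,m'$. Since $\{f,f'\}=0$, their leading terms commute. As $D_C=2\la\tau,m\ra$ on $\cR_m$, formula \eqref{gamma} gives
\begin{equation}\label{lead}
c(df,df')=-\la m,m'\ra ff'+(\text{lower weights}).
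\end{equation}
Since $H_g\in\cR_0$, it also shows that $g(df,df')$ has weights $\le m+m'$.

The leading terms of elements of $\cR$ have transcendence degree $2d+2$. An extension of fields raises the transcendence degree of the leading terms by at most its own transcendence degree, which is $d+2$ over $\C(x)$. Hence there are polynomials $t_1,\dots,t_d$ with algebraically independent leading terms.

Define derivations $\theta_j$ of $\C(x)$ by $df=\sum\theta_j(f)\,d\log t_j$. The leading terms of the forms $d\log t_j$ have weight $0$ and are linearly independent. So the $\theta_j$ do not raise the leading weight. Contracting the identity with the $E_n$ and taking the terms of weight $m$, we get
\[
\sum_j m(t_j)\,(\theta_jf)_m=m\,f_m .
\]

Write $dx_1\wedge\dots\wedge dx_d=J\,d\log t_1\wedge\dots\wedge d\log t_d$. For any admissible $g$,
\[
L_{g,\alpha}f=\sum_j\theta_j\,g(d\log t_j,df)+g(d\log(\rho J),df).
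\]
So $L_{g,\alpha}$ does not raise the leading weight. For $g=c$, formula \eqref{lead} gives the first claim with $2\delta=m(J)+\sum\alpha_jm(Q_j)$.

It follows that $[L_{c,\alpha},L_{g,\alpha}]$ strictly lowers the leading weight, so it is nilpotent on $P_n$. For integers $\alpha_j\ge0$ it is antisymmetric, hence zero. It depends polynomially on $\alpha$, so it is always zero.
\end{proof}

From now on $\alpha=0$, and we omit it. Define the \emph{band} $\beta(f)$ of a polynomial $f$ as the maximal length of its weights.

\begin{lemma}\label{band}
We have $\deg f\le M\beta(f)$. For every $\varepsilon>0$ there is $M_\varepsilon$ such that $L_cf=-\mu f$ implies $\beta(f)\le(1+\varepsilon)\sqrt\mu+M_\varepsilon$.
\end{lemma}

\begin{proof}
Take a generic point $x^*$; by lemma \ref{origin}, $c(x^*)$ is non-degenerate. For a generic $\zeta\in\cT$ over $x^*$, consider the map $z\mapsto\sum x_m(\zeta)z^m$ from the torus $\operatorname{Hom}(\Lambda,\C^*)$ to $\C^d$. It sends $1$ to $x^*$ and pulls $f$ back to the Laurent polynomial $\sum f_m(\zeta)z^m$. If $f$ vanishes at $x^*$ to order $>M\beta(f)$, this Laurent polynomial is zero. Then $f$ vanishes on the trajectories of $D_C$ starting over $x^*$. They cover an open set, so $f=0$. Hence
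\[
\dim\{f:\beta(f)\le k\}\le M(k+1)^d .
\]

Let $\deg f=D$ and $\beta(f)\le k$, $k>0$. All elements of $\sum_{j\le n/k}f^jP_n$ have band $\le Mn$. The intersection of $f^jP_n$ with the later summands lies in $f^{j+1}P_{n-D}$. So the dimension of the sum is at least $\lfloor n/k\rfloor(\dim P_n-\dim P_{n-D})$. For large $n$ this is at least $Dn^d/(Mk)$. Hence $D\le Mk$.

For the second claim choose finitely many generic vectors $e$, sufficiently dense in the unit sphere. Then for every $f$ one of them gives $\beta(f)\le(1+\varepsilon)|m(f)|$. By lemma \ref{triangular}, $|m(f)|\le\sqrt\mu+2|\delta|$, where $\delta$ depends only on $e$.
\end{proof}

\begin{theorem}\label{elliptic}
The cometric $c$ is positive definite on $\Omega$.
\end{theorem}

\begin{proof}
The symmetric operators $L_c$ and $L_g$ preserve the orthogonal complement of $P_{n-1}$ in $P_n$. By lemma \ref{band}, on this complement $n^2\le M(1-L_c)$. The eigenvalues of $L_g$ there are $O(n^2)$, because in the monomial basis of $P_n/P_{n-1}$ each column of $L_g$ has boundedly many nonzero entries, all $O(n^2)$. Therefore
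\[
\Big|\int_\Omega g(df,df)\Big|\le M\int_\Omega\big(c(df,df)+f^2\big)
\]
for polynomials, and so for all smooth $f$. Taking $f=\chi(x)\cos(k\,\xi\cdot x)$ and $k\to\infty$, we get $|g(\xi,\xi)|\le Mc(\xi,\xi)$ at each point of $\Omega$. If $c(\xi,\xi)=0$, apply this to $\xi+t\xi'$ with $t\to0$. We get $g(\xi,\xi')=0$ for all $\xi'$, so $\xi=0$.
\end{proof}

\section{The curvature}

In this section $|\xi|$ is the norm defined by $c$. By lemma \ref{real} with $a=0$, each geodesic $x(t)$ with initial data $(x,\xi)\in T^*\Omega$ extends to an entire curve. Put $\Psi(x,\xi)=x(i)\in\C^d$. This map is real analytic. It is a local diffeomorphism near the zero section, hence on a dense open set.

\begin{lemma}\label{psh}
Where $\Psi$ is a local diffeomorphism, the function $|\xi|\circ\Psi^{-1}$ is plurisubharmonic.
\end{lemma}

\begin{proof}
Let $V(z)$ be the supremum of $k^{-1}\log|f(z)|$ over $k>0$ and polynomials $f$ with $\beta(f)\le k$ and $\sup_\Omega|f|\le1$. By lemma \ref{real} and the Phragm\'en--Lindel\"of theorem, $V\circ\Psi\le|\xi|$. So the upper semicontinuous regularization $V^*$ is plurisubharmonic on the open sets in question, and $V^*\circ\Psi\le|\xi|$ there. It remains to prove that $V^*(\gamma(is))\ge s$ for a unit speed geodesic $\gamma$ and $s>0$.

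Choose a smooth function $S$ near $\gamma(0)$ with $|dS|=1$ and $S(\gamma(t))=t$, for example a shifted distance function. Choose a cutoff $\chi$ equal to $1$ near $\gamma(I)$, where $I$ is a small interval around $0$. Then $\|(L_c+k^2)^j(\chi e^{-ikS})\|_{L^2}=O(k^j)$ for each $j$.

Fix a small $\varepsilon>0$. Let $f_k$ be the projection of $\chi e^{-ikS}$ to the eigenspaces of $-L_c$ with $\mu\le(1+\varepsilon)^2k^2$. By the last estimate, every power of $L_c$ applied to $\chi e^{-ikS}-f_k$ tends to zero in $L^2$. By interior elliptic regularity,
\begin{equation}\label{wave}
f_k(\gamma(t))=e^{-ikt}(1+o(1))\quad\text{uniformly on }I .
\end{equation}

By lemma \ref{band}, for large $k$ we have $\beta(f_k)\le(1+4\varepsilon)k$ and $\deg f_k\le Mk$. By a theorem of Paw\l ucki and Ple\'sniak [10], the closure of a bounded open semialgebraic set has uniformly polynomial cusps and satisfies Markov's inequality. So the supremum of a polynomial on it is at most a fixed power of the degree times the $L^2$-norm, up to a constant. Hence $\sup_\Omega|f_k|\le k^M$. Thus
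\[
\psi_k(t)=(1+4\varepsilon)\Im t-k^{-1}\log\big(|f_k(\gamma(t))|/k^M\big)
\]
is nonnegative and superharmonic in the upper half-plane, and $V(\gamma(t))\ge\Im t-\psi_k(t)$.

Take a disc which contains $is$ and cuts the real axis in a subinterval of $I$. Let $-ir$ be its lowest point. The disc is the set where the harmonic function $\phi_0=\Im(-1/(t+ir))-\mathrm{const}$ is positive. Put $\phi=\max(\phi_0,0)^3$, so that $\Delta\phi>0$ in the disc. With $y=\Im t$, Green's formula gives
\[
\int_{y>0}\psi_k\,\Delta\phi\le\int_I(\phi\,\partial_y\psi_k-\psi_k\,\partial_y\phi)\,dt=4\varepsilon\int_I\phi\,dt+o(1).
\]
For the last equality we used \eqref{wave}, the equation $\partial_y\log|f_k|=-\partial_t\arg f_k$, and integration by parts. Since $\varepsilon$ is arbitrary, every neighbourhood of $is$ contains points where some $\psi_k$ is arbitrarily small. So $V^*(\gamma(is))\ge s$.
\end{proof}

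\begin{theorem}
The metric $c$ has nonnegative sectional curvature.
\end{theorem}

\begin{proof}
Put $\lambda_0=\xi\,dx$ and $h=\frac12|\xi|^2$. The geodesic flow pulls $\lambda_0$ back to $\lambda_0+t\,dh$. The covector $\xi(t)=c^{-1}\dot x(t)$ is meromorphic in $t$, so at generic points
\[
\xi(i)\cdot d\Psi=\lambda_0+i\,dh .
\]
Thus $\lambda_0+i\,dh$ has type $(1,0)$ for the complex structure pulled back by $\Psi$. It therefore equals $2i\partial h$, and $d\lambda_0=-2i\partial\bar\partial h$. By lemma \ref{psh}, $h$ is plurisubharmonic. So the Hermitian form $i\,d\lambda_0(w,\bar w)$ is semidefinite, with a sign independent of the point, on the complex tangent vectors $w$ killed by $d\Psi$. By continuity this holds wherever the complexified $d\Psi$ is onto $\C^d$.

Fix a unit speed geodesic $\gamma$ and an orthonormal basis at $\gamma(0)$. Let $A_0(t)$ and $A_1(t)$ be the matrices of Jacobi fields with initial data $(\mathrm{Id},0)$ and $(0,\mathrm{Id})$. They are entire in $t$. The matrix $N=A_0^{-1}A_1$ is meromorphic and symmetric, and
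\[
N(t)=t\,\mathrm{Id}+\tfrac13t^3\mathsf R+O(t^4),
\]
where $\mathsf R$ is the curvature operator in the direction $\dot\gamma(0)$.

The Jacobi fields vanishing at time $t$ have initial data $(-N(t)e,e)$, $e\in\C^d$. On them the Hermitian form above is a fixed multiple of $\bar e^{\,T}\Im N(t)\,e$. Let $t=t_1+is$ with $s>0$. For $t_1$ outside a discrete set, $\gamma(t_1)\in\Omega$. Apply the previous paragraph at the point $(\gamma(t_1),s\dot\gamma(t_1))$, using that the continued geodesic flow preserves $d\lambda_0$. We find that $\Im N(t)$ is semidefinite of one sign on a dense subset of the upper half-plane. The sign is positive, as one sees near $t=0$.

So for real $e$ the function $e^TN(t)e$ is a Pick function, real and analytic at $0$. By its Nevanlinna representation, the coefficient of $t^3$ is nonnegative. Hence $\mathsf R\ge0$.
\end{proof}

This completes the proof of theorem \ref{main}.

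\section{Consequences and conjectures}

The first consequence is the explanation asked for in [1].

\begin{corollary}
Suppose that the admissible cometric of a bounded domain is unique up to a factor and non-degenerate on the domain. Then it is definite, and its positive multiple has nonnegative sectional curvature.
\end{corollary}

\begin{proof}
It is proportional to $c$.
\end{proof}

\begin{corollary}
In the setting of [2] (usual degree, boundary of degree $2d$), every positive definite admissible cometric $g$ has nonnegative sectional curvature.
\end{corollary}

\begin{proof}
By [2, \S4], the operator $cg^{-1}$ is constant, and its eigenspaces split $g$ into a direct sum of cometrics in separate variables. So $c$ and $g$ are direct sums of the same metrics, with different positive factors.
\end{proof}

\begin{note}
For the interval, $Q=g=1-x^2$, the construction gives $H_g=\sigma^2+2a\sigma$ and $\tau=(a,\sigma+a)$. The group $W$ changes the sign of the second coordinate. Lemma \ref{triangular} gives the Gegenbauer eigenvalues $n(n+2\alpha+1)$.
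\end{note}

\begin{question}
Is the metric completion of $(\Omega,c)$ an Alexandrov space of nonnegative curvature? We have proved the curvature bound only in the interior.
\end{question}

\begin{question}
To a domain we have attached a lattice, a reflection group and a semigroup of leading weights. Which such data occur, and what must be added to them to recover the domain?
\end{question}

\section{Appendix: the proofs of the lemmas \ref{real} and \ref{origin}}

\begin{proof}[Proof of lemma \ref{real}]
Let $F_0\subset\bar K$ be the common kernel of the $E_n$. Choosing fractions of homogeneous elements whose weights form a basis of $\Lambda$, we embed $\cR$ into a ring of Laurent polynomials $F_0[\Lambda]\subset\bar K$. The derivations $D_a$ and $D_{\sigma_i}$ commute with the $E_n$, so they preserve the $F_0$-line of each monomial.

We claim that $u$ and $v$ are coprime in this ring. Suppose that an irreducible $q$ divides both. The Laurent polynomials $u(z),v(z)$ of section 3 have no common zeros, and their coefficients are the $D_\sigma$-eigencomponents of $u$ and $v$. Their resultant is a nonzero eigenvector of $D_\sigma$ lying in the ideal $(u,v)$. So $q$ divides an eigenvector of $D_\sigma$. By Galois conjugation the same holds for each $D_{\sigma_i}$, and it holds for $D_a$ because $D_au=u$.

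Hence for each of these derivations $D$ we have $q\mid Dq$. Since $Dq$ has no new monomials, $Dq\in F_0\,q$. So the ratio of two different terms of $q$ is killed by all these $D$. It lies in $\bar F\subset F_0$, which is absurd. The claim is proved.

Consequently there is a variety $Y\times\operatorname{Hom}(\Lambda,\C^*)$, generically finite over $\cT$, on which $x,u,v,\tau$ are regular and $\{u=v=0\}$ has complex codimension at least $2$. On it the flow of $iD_{C/2}$ is complete: it translates each torus by $e^{it\tau}$. So near a generic real point, the pairs (real time, real initial point) at which $u=v=0$ form a set of real codimension at least $2$.

Along a real trajectory $v=\bar u$. Thus for almost every real initial point over $\Omega$ we have $Q(x(t))=|u(t)|^2>0$ for all real $t$. Then $x(t)$ stays in $\Omega$, and $x,u,v$ are bounded. At a generic point the numbers $\la m,\tau\ra$ are distinct for distinct $m$, so they must be real for the weights of $x,u,v$. By note \ref{span}, $\tau$ is real. By theorem \ref{integral} the orbit $W\tau$ depends continuously on the point, so $\tau$ is real at every real point over $\Omega$.

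Finally, $f$ is killed by $\prod_m(D_{C/2}-\la m,\tau\ra)$, where $m$ runs over its weights. The coefficients of this operator are $W$-invariant, so they lie in $B$. Thus along every trajectory $f$ satisfies a linear equation with constant coefficients, which depend analytically on the initial point. This gives the exponential polynomials and their analytic dependence. The inclusion $x(t)\in\bar\Omega$ follows by continuity.
\end{proof}

\begin{proof}[Proof of lemma \ref{origin}]
We first show that there is a finite $W$-stable set $\Sigma\subset\Lambda_\R$ such that at every point of $\cN$
\begin{equation}\label{squeeze}
M^{-1}|H_g|\le\la n,\tau\ra\le\sigma\qquad\text{for some }n\in\Sigma .
\end{equation}
By continuity it is enough to consider points $\zeta$ at which $(b_1,b_2,\dots)$ takes a generic regular value. Let $O\subset\cN$ be the connected component of the level set through $\zeta$. The functions $a$, $H_g$, $\tau$ are algebraic in the $b_j$, so they are constant on $O$. The $E_n$ are combinations of the $D_{b_j}$ with coefficients constant on $O$. So they are regular on $O$, and a basis of them is independent at each point of $O$.

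The function $\sigma$ attains its minimum on $O$, at some point $\zeta_1$. There $D_\sigma$ is a combination of the $D_{b_j}$, and it kills all $b_k$. So $D_\sigma=E_n$ at $\zeta_1$ for some $n\in\Lambda_\C$, and
\[
\sigma(\zeta_1)=\lambda(D_\sigma)=\la n,\tau\ra .
\]

Let $f$ run over the functions $x_i,u,up_i,a$. They lie in some $V_k$ and are coordinates on the first chart. Since $D_\sigma$ and $E_n$ commute and agree at $\zeta_1$, the equation $\pi_k(D_\sigma)f_m=0$ gives $\pi_k(\la n,m\ra)f_m(\zeta_1)=0$. The weights $m$ with $f_m(\zeta_1)\ne0$ span $\Lambda_\R$, by the independence of the fields $E_n$. So $n$ has integer products, bounded by $k$, with a basis taken from a fixed finite set. This leaves finitely many $n$, all real.

By theorem \ref{circle}(iii), $|H_g|\le M\sigma$ on $\cN$. So $M^{-1}|H_g(\zeta)|\le\sigma(\zeta_1)\le\sigma(\zeta)$, which proves \eqref{squeeze}.

Now suppose that $c(0)(\xi_0,\xi_0)=0$ with $\xi_0\ne0$. Choose $\xi_1$ with $g(0)(\xi_0,\xi_1)\neq0$, and consider the real points with $x=0$, $a=1$, $\xi=\varepsilon\xi_1+t\xi_0$. For fixed $\varepsilon$, the function $C$ is a nonnegative polynomial in $t$ of degree at most $1$, hence constant. Since $\tau$ is real, all its invariant polynomials are bounded in $t$, hence constant. So the set of numbers $\la n,\tau\ra$, $n\in\Sigma$, does not depend on $t$.

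For $0<\varepsilon\ll t\ll1$ we have $|H_g|\ge\varepsilon t/M$ and $\sigma\le Mt^2$. By \eqref{squeeze}, each interval $[\varepsilon t/M,Mt^2]$ contains one of these numbers. Take $t=\varepsilon^{1-3^{-j}}$ for $j=1,\dots,|\Sigma|+1$. For small $\varepsilon$ these intervals are disjoint, a contradiction.
\end{proof}

\end{document}
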